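\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Invariant foliations and entire curves]{An elementary proof of the fibration theorem for invariant foliations on hyperbolic homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

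\begin{abstract}
Let $\F$ be a holomorphic foliation on a Kobayashi hyperbolic manifold, preserved by a transitive group of automorphisms. By a theorem of Bracci, Iannuzzi and McKay, $\F$ is defined by an equivariant holomorphic submersion. We give a short proof, in which a nonclosed leaf produces an entire curve by means of one determinant. It uses neither Siegel domains nor the structure theory of Lie groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a homogeneous complex manifold, a holomorphic foliation may or may not come from a fibration. F.~Lo Bianco and J.~V.~Pereira \cite{LoPe} showed that on a rational homogeneous manifold every nonsingular one does. On a complex torus, by contrast, even a translation invariant foliation can have dense leaves. F.~Bracci, A.~Iannuzzi and B.~McKay found that hyperbolicity excludes such behavior (\cite{BIM}, Thm.~1.1). The purpose of this note is to give an elementary proof of their result.

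\begin{theorem}\label{main}
Let $M$ be a connected Kobayashi hyperbolic complex manifold, $G$ a transitive group of automorphisms of $M$, and $\F$ a holomorphic foliation preserved by $G$. Then the leaves of $\F$ are the fibers of a $G$-equivariant holomorphic submersion $\pi\colon M\to N$, where $N$ is a complex manifold on which $G$ acts transitively by biholomorphisms.
\end{theorem}

The difficulty is to show that the leaves are closed, and \cite{BIM} contains two arguments for this. The first uses uniform linearizing coordinates and normal families. It passes from convergence in $M$ to convergence in a leaf, a step which needs further justification (see Remark~\ref{torus}). The second rests on K.~Nakajima's theorem \cite{Nak} that $M$ is a homogeneous Siegel domain, on results about the automorphisms of such domains, and on the Levi and Iwasawa decompositions.

We need none of these tools. From hyperbolicity we take only two basic facts (see \cite{Kob}, in particular Thm.~5.4.2):
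\begin{itemize}
\item[(H1)] every holomorphic map $\C\to M$ is constant;
\item[(H2)] $\Aut(M)$, with the compact-open topology, is a Lie transformation group with compact isotropy subgroups.
\end{itemize}

The idea is as follows. A determinant $\delta$ detects whether the vector fields of $G$ span the tangent space, and it gives an invariant form $\sigma=2i\partial\bar\partial\log|\delta|$. A nonclosed leaf yields a vector field $X$ with a nontrivial complex orbit along which $\sigma(X,iX)$ is constant. On that orbit $|\delta|$ is the exponential of a polynomial, so it never reaches zero. This forces the orbit to be entire, against (H1).

Several ingredients have classical models. The form $\sigma$ is a variant of the canonical form of J.-L.~Koszul \cite{Kos}, which J.~Hano and S.~Kobayashi \cite{HaKo} used to fiber homogeneous complex manifolds: for a simply transitive group, we use the right Haar measure in place of the left one. Testing completeness with a determinant of fundamental vector fields is familiar from affine geometry \cite{Hel, GoHi}. Section~\ref{closed} borrows the study of the closure of a subgroup through its adjoint action (cf.\ \cite{Mal}) and the passage to the orthogonal complement of an ideal, as in the theory of $j$-algebras (cf.\ \cite{Pia}).

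In Section~\ref{prelim} we construct $\sigma$ and establish its key property. Section~\ref{closed} shows that the leaves are closed, and Section~\ref{submersion} completes the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

Let $M$, $G$, $\F$ be as in Theorem~\ref{main} and let $n=\dim_\C M$. By homogeneity, $\F$ is nonsingular. The closure of $G$ in $\Aut(M)$ still preserves $T\F$, and the theorem for the closure implies the theorem for $G$. So we assume that $G$ is closed. Fix $p\in M$. By (H2), $G$ is a Lie group and $M=G/K$, where the isotropy subgroup $K$ at $p$ is compact.

We write $i$ for the complex structure of $TM$ and regard the Lie algebra $\fg$ of $G$ as a real Lie algebra of holomorphic vector fields, complete in real time. The pull-back $g^*$ by $g\in G$ is an automorphism of $\fg$, and $(\exp sX)^*=e^{s\ad X}$. For a subspace $\mathfrak a\subset\fg$ we put $\mathfrak a(p)=\{X(p):X\in\mathfrak a\}$. Thus $\fg(p)=T_pM$.

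The Killing form $B$ of $\fg$ is negative definite on every isotropy subalgebra. Indeed, if $Y\in\fg$ has a zero, then $\ad Y$ is skew-symmetric for some inner product, by (H2). So $B(Y,Y)<0$ unless $Y$ is central, and a central field with a zero vanishes identically, by transitivity.

Fix a basis of $\fg$, so that $B$ becomes a matrix. For a real linear map $A\colon\fg\to\C^n=\R^{2n}$ define
\[
\delta(A)=\det\begin{pmatrix}B&A^\tp\\ A&0\end{pmatrix}.
\]
If $\delta(A)\neq0$, then $A$ is surjective. Let $P\in GL(n,\C)$ and let $Q$ be an automorphism of $\fg$. Since $Q^\tp BQ=B$, multiplying the above matrix by $\operatorname{diag}(Q^\tp,P)$ on the left and by its transpose on the right gives
\begin{equation}\label{rule}
\delta(PAQ)=|{\det}_\C P|^4\,(\det Q)^2\,\delta(A).
\end{equation}

\begin{lemma}\label{form}
Given a holomorphic chart $z$, let $A^z_x\colon\fg\to\C^n$ be the evaluation $Y\mapsto dz(Y(x))$, and put $u^z(x)=\log|\delta(A^z_x)|$. Then $u^z$ is smooth, and the forms $2i\partial\bar\partial u^z$ define a closed, $G$-invariant, real $(1,1)$-form $\sigma$ on $M$.
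\end{lemma}

\begin{proof}
Let $A=A^z_x$, and suppose that $BY+A^\tp v=0$ and $AY=0$. Then $Y(x)=0$ and $B(Y,Y)=0$, so $Y=0$. As $A$ is surjective, also $v=0$. Hence $\delta(A)\ne0$ and $u^z$ is smooth.

By \eqref{rule}, a change of chart with Jacobian determinant $j$ adds to $u^z$ the pluriharmonic function $4\log|j|$, so $\sigma$ is well defined. For $g\in G$ we have $A^z_{gx}=A^{z\circ g}_x\circ g^*$. By \eqref{rule} again, $u^z\circ g-u^{z\circ g}$ is constant, so $g^*\sigma=\sigma$.
\end{proof}

Since $\sigma$ is invariant, the equation $d\sigma=0$ reads
\begin{equation}\label{cocycle}
\sigma([X,Y],Z)+\sigma([Y,Z],X)+\sigma([Z,X],Y)=0
\end{equation}
for $X,Y,Z\in\fg$.

\begin{lemma}\label{key}
Let $X\in\fg$, and let $\gamma$ be the integral curve of $iX$ with $\gamma(0)=p$. If the function $\sigma(X,iX)$ is constant along $\gamma(t)$ for small $t$, then $X(p)=0$.
\end{lemma}

\begin{proof}
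Assume that $X(p)\ne0$. Choose a chart $z$ centered at $p$ in which $X=\partial/\partial z_1$, and use it to identify $T_pM$ with $\C^n$. The complex Lie algebra of vector fields $\fg+i\fg$ is finite dimensional. Therefore
\[
E_\zeta\colon\fg\to\C^n,\qquad E_\zeta Y=(e^{\zeta\ad X}Y)(p),
\]
is defined for \emph{all} $\zeta\in\C$ and is real analytic in $\zeta$. For small $\zeta$, Taylor's formula says that $E_\zeta$ is the evaluation at $(\zeta,0,\dots,0)$. Since $E_{s+it}=E_{it}\circ e^{s\ad X}$, formula \eqref{rule} gives
\[
u^z(s+it,0,\dots,0)=\log|\delta(E_{it})|+2s\tr(\ad X).
\]
The Laplacian of the left side is $\sigma(X,iX)$, and $\gamma(t)=(it,0,\dots,0)$. So the hypothesis means that $\log|\delta(E_{it})|$ has constant second derivative near $t=0$. By analyticity,
\[
\delta(E_{it})=\pm e^{at^2+bt+c}\qquad\text{for all }t\in\R,
\]
with real constants $a,b,c$. Hence every $E_{it}$ is surjective, and
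\[
Y_t=E_{it}^\tp(E_{it}E_{it}^\tp)^{-1}\bigl(iX(p)\bigr),\qquad t\in\R,
\]
is a smooth curve in $\fg$ with $E_{it}Y_t=iX(p)$.

Let $\varphi_t$ be the local flow of $iX$ and $I$ the maximal interval of definition of $\gamma$. For $t\in I$ we have $(\varphi_t^*Y)(p)=E_{it}Y$, because both sides, viewed as linear maps of $Y\in\fg+i\fg$, solve $E'=E\circ\ad(iX)$ with the same initial value. Consequently
\[
Y_t(\gamma(t))=d\varphi_t\bigl(iX(p)\bigr)=\gamma'(t)\qquad(t\in I).
\]
Like any smooth curve in a Lie algebra, $Y_t$ integrates to a curve $g_t$ in the group, defined for all $t\in\R$, with $g_0=e$ and $\frac{d}{dt}(g_tp)=Y_t(g_tp)$. By uniqueness, $\gamma(t)=g_tp$ on $I$. So $\gamma$ cannot escape to infinity in finite time, and $I=\R$.

Now $f(s+it)=\exp(sX)\,\gamma(t)$ is defined on $\C$ and satisfies $\partial_sf=X(f)$ and $\partial_tf=iX(f)$. Thus $f$ is holomorphic and nonconstant, which contradicts (H1).
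\end{proof}

\begin{example}
Let $M$ be the half-plane $\{z=x+iy:y>0\}$ and let $\fg$ have basis $\partial/\partial z$, $z\,\partial/\partial z$. The evaluation has $\delta=y^2$, so $\sigma=-2y^{-2}dx\wedge dy$. For $X=\partial/\partial z$ and $p=i$ we get $\delta(E_{it})=(1+t)^2$, which vanishes just when $\gamma(t)=i+it$ leaves $M$.
\end{example}

\section{Leaves are closed}\label{closed}

\begin{proposition}\label{leaves}
The leaf $F$ of $\F$ through $p$ is closed in $M$.
\end{proposition}

\begin{proof}
Let $\fl=\{Y\in\fg:Y(p)\in T_p\F\}$. Take holomorphic coordinates $(z,w)$ centered at $p$ whose plaques are the level sets of $z$. As $X\in\fg$ preserves $\F$, its $z$-component $a_X$ depends only on $z$. Moreover $Y\in\fl$ if and only if $a_Y(0)=0$. Hence
\begin{equation}\label{bracket}
a_{[X,Y]}(0)=(da_Y)_0\bigl(a_X(0)\bigr)\qquad(X\in\fg,\ Y\in\fl).
\end{equation}
So $\fl$ is a subalgebra. Let $\fn$ be its normalizer in $\fg$. By \eqref{bracket}, whether $X$ belongs to $\fn$ is a \emph{complex linear condition on $X(p)$}.

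Let $L$ be the connected subgroup with Lie algebra $\fl$. Under the bundle map $G\to M$, the preimage of $T\F$ is the left invariant distribution whose leaves are the cosets $gL$. Lifting paths, we see that $F=Lp$. The preimage of $F$ is thus $LK$, and $K$ is compact, so it suffices to prove that $L$ is closed.

Suppose it is not, and pick $Z\notin\fl$ in the Lie algebra of $\overline L$. Since $L$ is connected, $(g^*-1)\fn\subset\fl$ for all $g\in L$, and by continuity for all $g\in\overline L$. Therefore $[Z,\fn]\subset\fl$; in particular $Z\in\fn$. Choose $W\in\fg$ with $W(p)=iZ(p)$. Then $W\in\fn$ as well, and so $[Z,W]\in\fl$. It follows that $\fs=\fl+\R Z+\R W$ satisfies
\[
[\fs,\fs]\subset\fl,\qquad \fs(p)=T_p\F\oplus\C Z(p).
\]
Consider
\[
\fm=\{X\in\fs:\sigma(X(p),v)=0\text{ for all }v\in T_p\F\}.
\]
By \eqref{cocycle} and $[\fs,\fl]\subset\fl$, this is a subalgebra. The space $\fm(p)$ is the $\sigma$-orthogonal of $T_p\F$ in $\fs(p)$. It is nonzero by a dimension count, and it is complex because $\sigma$ has type $(1,1)$. Hence, if $R$ is the connected subgroup with Lie algebra $\fm$, the orbit $Rp$ is an immersed complex submanifold.

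Take $X\in\fm$ with $X(p)\neq0$. For $g\in R$ we have $g^*X=X+Y$ with $Y\in[\fm,\fm]\subset\fm\cap\fl$. The vectors $Y(p)$ and $iY(p)$ lie in $\fm(p)\cap T_p\F$, so they are $\sigma$-orthogonal to $\fm(p)$. Thus
\[
\sigma(X,iX)(gp)=\sigma(X+Y,iX+iY)(p)=\sigma(X,iX)(p).
\]
So $\sigma(X,iX)$ is constant on $Rp$. Since $iX$ is tangent to $Rp$, Lemma~\ref{key} gives $X(p)=0$, a contradiction.
\end{proof}

\begin{remark}\label{torus}
In the first proof of this fact in \cite{BIM} (Prop.~3.1 of the arXiv version), automorphisms which preserve $F$ and converge on $M$ are taken to converge for the manifold topology of $F$. An invariant distance and a proper action are not enough for this. If $F$ is a dense leaf of a linear foliation of positive codimension on a torus, then there are translations preserving $F$ which tend to the identity on the torus and diverge on $F$. In the proof above it is (H1), through Lemma~\ref{key}, that excludes this example.
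\end{remark}

\section{The equivariant submersion}\label{submersion}

\begin{proof}[Proof of Theorem~\ref{main}]
As in \cite{BIM}, we divide by the stabilizer of a leaf. The stabilizer of $F$ is $H=\{g\in G:gp\in F\}$. It contains $K$, and it is closed by Proposition~\ref{leaves}. So $N=G/H$ is a manifold, and $\pi\colon G/K\to G/H$ is a smooth equivariant submersion whose fibers are the leaves $gF$.

If $S\subset M$ is a small holomorphic transversal to $\F$, then $\pi|_S$ is a diffeomorphism onto an open subset of $N$. We take the inverses of these maps as charts. Suppose that $x\in S$ and $x'\in S'$ have the same image, and join them by a path in their common leaf. The holonomy along this path is a germ of biholomorphism $(S,x)\to(S',x')$ which keeps each point in its leaf. It therefore equals the transition map $(\pi|_{S'})^{-1}\circ\pi|_S$, and $N$ is a complex manifold. In foliated coordinates $\pi$ is the projection $(z,w)\mapsto z$, so it is holomorphic. Finally, $G$ maps holomorphic transversals biholomorphically onto holomorphic transversals, so it acts on $N$ by biholomorphisms.
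\end{proof}

\end{document}
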